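\documentclass[aps,prd,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Scattering Light by Light at the LHC\\ beyond the Equivalent Photon Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the production of a scalar resonance by photon fusion in proton collisions, and solve the two-photon phase space integral. The Mellin transform of the cross section in the collision energy is an elementary bilinear form in the Nachtmann moments of the two protons, integrated over the photon virtualities. The formula is exact in the proton mass, in both virtualities and in the strong interactions inside each proton. Its kernel reduces to ratios of Gamma functions. These generate the factorizable corrections to the collinear approximation to all orders in $\alpha_s$, and we display them through N$^3$LO. We prove that a scalar is produced at least as often as a pseudoscalar of the same mass and diphoton width at every energy, and we derive an inequality between inclusive and elastic moments. The solution extends to $Z$ and $W$ fusion and to arbitrary two-photon final states.
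\end{abstract}

\maketitle

\section{Introduction}

The first 13~TeV data of the LHC showed a diphoton excess near 750~GeV. Fichet, von Gersdorff and Royon \cite{FGR}, and independently Cs\'aki, Hubisz and Terning \cite{CHT}, interpreted it as a scalar produced by photon fusion. The excess later disappeared \cite{ATLASCMS}. The mechanism remains important, because every diphoton resonance has this production channel, and because it underlies searches for axion-like particles with intact protons \cite{ALP}.

The analysis of Ref.~\cite{FGR} rests on the estimate
\be
\sigma_{pp\to\gamma\gamma X}=7.3\,{\rm fb}\left(\frac{5\,{\rm TeV}}{f_\gamma}\right)^{\!4}\frac{45\,{\rm GeV}}{\Gamma_{\rm tot}}\,\frac{r_{\rm inel}}{20}\,r_{\rm fs}\,,
\label{eq:old}
\ee
where $1/f_\gamma$ is the photon coupling. The factors $r_{\rm inel}\in[15,25]$ and $r_{\rm fs}\in[0.4,1]$ stand for inelastic emission and for the size of the proton. Later work removed them. Ref.~\cite{HKR} obtained the photon luminosity to 15--20\%. Refs.~\cite{LUX1,LUX2} expressed the photon distribution through measured structure functions, to 1--2\%, and matched it to scalar production at next-to-leading order (NLO). Ref.~\cite{HL} avoided the collinear expansion by using the structure function formula of Refs.~\cite{BGMS,HVW}. This is the most accurate treatment available. It is a six-fold integral, evaluated numerically, in which kinematics and polarizations couple the two protons.

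In this letter we solve that integral in moment space, for arbitrary structure functions. The result, Eqs.~(\ref{eq:main}) and (\ref{eq:K}), has three consequences which to our knowledge are new. It gives the corrections to the collinear approximation in closed form at every order in $\alpha_s$, where the analytic matching for this process had stopped at NLO. It factorizes the exact rate into quantities that each depend on one proton only. And it implies inequalities that hold for all structure functions.

The method builds on older ideas. Forward ladder equations were diagonalized with the Lorentz group in Refs.~\cite{Ladder}. The moments that appear are those of Nachtmann \cite{Nachtmann}, and we treat the proton mass with the representation of Refs.~\cite{GP,EFP}. Gamma function kernels are familiar from high-energy impact factors \cite{Impact}. Finally, individual fixed-order terms can be extracted from the colour factors of Higgs production in gluon fusion, which gives us independent checks.

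We first state the cross section, and then draw its consequences and extend it to other couplings and final states. The derivation is given in Sec.~\ref{sec:details}.

\section{Exact Parametrization of the Production Rate}

\subsection{Effective Coupling and Proton Structure}

Let $\phi$ be a scalar whose mass $M$ exceeds the proton mass $m$, with the interaction $\phi F_{\mu\nu}F^{\mu\nu}/f_\gamma$. Its diphoton width and the natural unit of cross section are
\be
\Gamma_{\gamma\gamma}=\frac{M^3}{4\pi f_\gamma^2}\,,\qquad
\sigma_0=\frac{8\pi^2\Gamma_{\gamma\gamma}}{M^3}=\frac{2\pi}{f_\gamma^2}\,.
\ee
Proton $i$ has momentum $p_i$ and absorbs the momentum $q_i$, with $Q_i^2=-q_i^2$. The resonance carries $P=-q_1-q_2$. The vertex is $4v^{\mu\alpha}/f_\gamma$, where
\be
v^{\mu\alpha}=(q_1\cdot q_2)\,g^{\mu\alpha}-q_2^\mu q_1^\alpha\,.
\ee
Each unpolarized proton is described by
\be
W^{\mu\nu}=-\Big(g^{\mu\nu}-\frac{q^\mu q^\nu}{q^2}\Big)F_1+\frac{\hat p^\mu\hat p^\nu}{p\cdot q}F_2\,,
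\ee
with $\hat p=p-(p\cdot q)q/q^2$. The $F_i$ depend on $Q^2$ and $x=Q^2/2p\cdot q$, and include the elastic peak at $x=1$. With $p_1\cdot p_2=m^2\cosh\eta$, the two-photon exchange cross section is \cite{BGMS,HVW,HL}
\begin{align}
\sigma&=\frac{\sigma_0M^2\,\cA}{2m^2\sinh\eta}\,,\label{eq:SF}\\
\cA&=\frac{8\alpha^2}{\pi^4M^2}\!\int\!\frac{d^4q_1d^4q_2}{Q_1^4Q_2^4}\,\delta_+(P^2-M^2)\,W_1^{\mu\nu}W_2^{\alpha\beta}v_{\mu\alpha}v_{\nu\beta}\,.\nonumber
\end{align}

We use the variables
\be
\varrho=\sqrt{1+\frac{4m^2x^2}{Q^2}}\,,\quad \xi=\frac{2x}{1+\varrho}\,,\quad \eps=\frac{m^2\xi^2}{Q^2}<1\,,
\ee
and the non-negative combinations $F_T=2xF_1$ and $F_L=\varrho^2F_2-F_T$. The two Nachtmann moments \cite{Nachtmann,TMC} can be written as
\begin{align}
\cM_0&=\int_0^1\!dx\,\frac{\xi^{N+1}}{x^3}\,(2F_T-F_L)\,,\nonumber\\
\cM_2&=\int_0^1\!dx\,\frac{\xi^{N+1}}{x^3}\,(F_T+F_L)\,\beta_N(\eps)\,,
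\label{eq:Nacht}
\end{align}
where
\begin{align}
\beta_N&=\frac1{(1+\eps)^2}\Big[1+2\eps\,\frac{N-1}{N+2}+\frac{\eps^2}{\lambda_N}\Big]\,,\nonumber\\
\lambda_N&=\frac{(N+2)(N+3)}{N(N-1)}\,.
\end{align}
We also set $\cM_T=(\cM_2+\cM_0)/3$ and $\cM_L=(2\cM_2-\cM_0)/3$. For $Q\gg m$, the moments $\cM_{2,T,L}$ become $\int dx\,x^{N-2}F_{2,T,L}$. Finally we define
\be
X_a=\frac{\alpha}{2\pi}\cM_a\,,\qquad \cF=\frac{X_T}{N+1}+\frac{2X_2}{N(N-1)}\,.
\ee
A prime will mark the same quantities for the second proton.

\subsection{The Photon Fusion Cross Section}

Let $\bar s=m^2e^\eta$ and $\tau=M^2/\bar s$, and define $\cL(\tau)$ by
\be
\sigma=\sigma_0\,\frac{\tau\,\cL(\tau)}{(1-m^4/\bar s^2)^2}\,.
\label{eq:Ldef}
\ee
At the LHC, $\bar s$ equals $s$ to a few parts in $10^8$. In the equivalent photon approximation $\cL$ would be the convolution of two photon distributions. The virtualities enter through
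\be
\cosh\theta=\frac{M^2+Q_1^2+Q_2^2}{2Q_1Q_2}\,,\quad r=e^{-2\theta},\quad \kappa=\frac{M^2e^{-\theta}}{Q_1Q_2}\,.
\ee
Both $r$ and $\kappa$ lie between 0 and 1, and $r\to0$, $\kappa\to1$ for real photons.

Our main result is that $\tilde\cL(N)=\int_0^1d\tau\,\tau^{N-1}\cL(\tau)$ is given by
\be
\tilde\cL=\int_0^\infty\!\frac{dQ_1^2}{Q_1^2}\int_0^\infty\!\frac{dQ_2^2}{Q_2^2}\;\kappa^{N-1}\big(\cK_0+r\,\cK_1+r^2\cK_2\big)\,,
\label{eq:main}
\ee
with
\begin{align}
\cK_0&=\cF\cF'\,,\qquad \cK_2=\frac{X_TX_T'}{(N+1)^2}\,,\nonumber\\
\cK_1&=\frac{2}{N(N+1)^2}\bigg[\frac{3N^2+3N-2}{N(N-1)}X_2X_2'\nonumber\\
&\qquad+(N-1)X_TX_T'+(N+1)X_LX_L'\bigg]\,.
\label{eq:K}
\end{align}
This holds for all complex $N$ with ${\rm Re}\,N>1$ at which the integrals converge absolutely. The cross section at any energy follows from $\cL=\int\frac{dN}{2\pi i}\tau^{-N}\tilde\cL$. For a narrow resonance and $s\gg m^2$, Eq.~(\ref{eq:old}) is replaced by
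\be
\sigma_{pp\to\gamma\gamma X}=\frac{M^3\,\tau\cL(\tau)}{2f_\gamma^4\,\Gamma_{\rm tot}}\,.
\ee

No approximation is made in passing from Eq.~(\ref{eq:SF}) to Eq.~(\ref{eq:main}). The derivation works at fixed $Q_1$ and $Q_2$, so any factor that depends only on these may be inserted. An example is the running coupling, for which one replaces $\alpha$ in $X_a$ by $\alpha^2(Q^2)/\alpha(M^2)$ \cite{LUX2}. One may also restrict the mass of each proton remnant by restricting $x$ in Eq.~(\ref{eq:Nacht}).

Like Eq.~(\ref{eq:SF}), the result omits other exchanges between the protons, the annihilation process $q\bar q\to\phi\gamma$, and electroweak loop corrections to the vertex. It is integrated over the rapidity of $\phi$.

\section{Expansions and Bounds for the LHC}

\subsection{Implications for the Collinear Approximation}

The double Mellin transform of the kernel,
\be
H_j=\int\frac{dQ_1^2}{Q_1^2}\frac{dQ_2^2}{Q_2^2}\Big(\frac{Q_1^2}{M^2}\Big)^{\gamma_1}\Big(\frac{Q_2^2}{M^2}\Big)^{\gamma_2}\kappa^{N-1}r^j\,,
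\ee
is computed in Sec.~\ref{sec:int}. With $\gamma=\gamma_1+\gamma_2$ and $\nu_j=N-1+2j$,
\be
H_j=\nu_j\,\frac{\Gamma(j+\gamma_1)\Gamma(j+\gamma_2)\Gamma(N-1-\gamma)\Gamma(N-\gamma)}{\Gamma(N+j-\gamma_1)\,\Gamma(N+j-\gamma_2)}\,.
\label{eq:H}
\ee

Now define the photon moment accumulated up to a scale $\mu$,
\be
\Phi(\mu^2)=\int_0^{\mu^2}\frac{dQ^2}{Q^2}\,\cF(Q^2)\,.
\ee
It is fixed by data and needs no factorization scheme. The $\cK_0$ term of Eq.~(\ref{eq:main}) equals
\be
\int dL\,dL'\;\omega(L,L')\,\Phi(M^2e^{L})\,\Phi'(M^2e^{L'})\,,
\label{eq:avg}
\ee
where $\omega=\partial_L\partial_{L'}\kappa^{N-1}$, with $Q_1^2=M^2e^L$ and $Q_2^2=M^2e^{L'}$. For real $N>1$, $\omega$ is a probability density whose moment generating function is $h_0=\gamma_1\gamma_2H_0$. Thus this term is exactly the collinear luminosity, averaged over a known distribution of the two factorization scales.

The weights $\omega$, $\kappa^{N-1}r$ and $\kappa^{N-1}r^2$ fall exponentially at large $|L|$ or $|L'|$. Hadronic scales $\Lambda$ therefore enter only through $\Phi(M^2)$, up to terms of order $\Lambda^2/M^2$ times logarithms. At each order in $\alpha_s(M)$, the functions $\Phi$ and $X_a$ are polynomials in $L$, and their Taylor series can be integrated term by term. This gives
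\be
\tilde\cL= h_0(\partial_L,\partial_{L'})\,\Phi\Phi'+\sum_{j=1,2}H_j(\partial_L,\partial_{L'})\,\cK_j
\label{eq:allorder}
\ee
at $L=L'=0$, to all orders in $\alpha_s$ at leading power.

To make this explicit, write $\Phi_k=\partial_L^k\Phi$. We count $\Phi\sim\alpha/\alpha_s$ as in Ref.~\cite{LUX1}, so that $\Phi_k\sim\alpha\alpha_s^{k-1}$. The first derivatives of $\ln h_0$ and $\ln H_j$ are absorbed by the scales
\begin{align}
\ln\frac{\mu_0^2}{M^2}&=\psi(1)-\psi(N-1)\,,\\
\ln\frac{\mu_j^2}{M^2}&=\psi(j)+\psi(N+j)-\psi(N-1)-\psi(N)\,,\nonumber
\end{align}
where $j=1,2$ and $\psi=\Gamma'/\Gamma$. For identical beams,
\begin{align}
\tilde\cL={}&\Big[\Phi^2+a_{20}\Phi\Phi_2+a_{11}\Phi_1^2+\frac{a_{30}}3\Phi\Phi_3+a_{21}\Phi_1\Phi_2\Big]_{\mu_0}\nonumber\\
&+\frac{(N+1)\,\cK_1|_{\mu_1}}{(N-1)N^2}+\frac{(N+3)\,\cK_2|_{\mu_2}}{(N-1)N^2(N+1)^2}\nonumber\\
&+O(\alpha^2\alpha_s^2)\,.
\label{eq:N3LO}
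\end{align}
The coefficients are the higher derivatives of $\ln h_0$,
\begin{align}
a_{20}&=\psi'(1)+\psi'(N-1)\,,\nonumber\\
a_{11}&=\psi'(N)+\psi'(N-1)\,,\nonumber\\
a_{30}&=\psi''(1)-\psi''(N-1)\,,\nonumber\\
a_{21}&=-\psi''(N)-\psi''(N-1)\,.
\end{align}
The leading term is of order $\alpha^2/\alpha_s^2$, so Eq.~(\ref{eq:N3LO}) is accurate through N$^3$LO. The entire NLO correction is contained in the choice of $\mu_0$.

The case $N=2$ is representative of a 750~GeV resonance. Indeed, the growth by a factor 2.9 from 8 to 13~TeV found in Ref.~\cite{HKR} corresponds to $\sigma\propto s^{N-1}$ with $N\approx2.1$. At $N=2$ we have $\mu_0=M$. Using $X_L=O(\alpha\alpha_s)$, we obtain the NNLO sum rule
\be
\frac{M^2}{\sigma_0}\!\int\! ds\,\frac{\sigma(s)}{s^2}=\Phi^2+\frac{\pi^2}3\Phi\Phi_2+\Big(\frac{\pi^2}3-\frac{41}{72}\Big)\Phi_1^2\,.
\label{eq:sumrule}
\ee
Here $\Phi$ is, at leading order, the momentum fraction carried by photons. For orientation, the rough inputs $\Phi\approx0.5\%$ and $\cM_2\approx0.14$ make the last term about half a percent of the total.

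\subsection{Implications for the Parity of the Resonance}

For a pseudoscalar with the same mass and diphoton width, $v^{\mu\alpha}$ is replaced by $\epsilon^{\mu\alpha\rho\sigma}q_{1\rho}q_{2\sigma}$. We show in Sec.~\ref{sec:massless} that only $\cK_1$ changes:
\be
\cK_1^{S}-\cK_1^{P}=\frac{2\,(X_0X_0'+2\lambda_NX_2X_2')}{3(N+1)^2}\,.
\label{eq:SP}
\ee
The two rates agree through NLO. Equation~(\ref{eq:SP}) implies that the exact ones are ordered,
\be
\sigma_S(s)\geq\sigma_P(s)\quad\text{for every } s\,.
\label{eq:order}
\ee

To prove this, insert Eq.~(\ref{eq:Nacht}). Up to a positive factor independent of $N$, the integrand of $\tilde\cL_S-\tilde\cL_P$ is $(\kappa\xi\xi')^N/(N+1)^2$ times
\be
6F_TF_T'+3F_LF_L'+2(F_T+F_L)(F_T'+F_L')(\lambda_N\beta_N\beta_N'-1)\,.
\ee
Partial fractions give
\be
\lambda_N\beta_N\beta_N'-1=\frac{6\int_0^1dz\,z^{N-1}\varpi(z)}{(1+\eps)^2(1+\eps')^2}\,,
\ee
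where
\begin{align}
\varpi={}&\big[2/z-1+\eps^2\eps'^2z^2(1-2z)\big]\nonumber\\
&+\big[(\eps+\eps')(1-\eps\eps'z^2)-\eps\eps'(1-z^2)\big]\,.
\end{align}
Both brackets are non-negative when $z$, $\eps$ and $\eps'$ lie between 0 and 1. Every factor is therefore the Mellin transform of a non-negative measure, and so is their product. This proves Eq.~(\ref{eq:order}).

\subsection{Predictions for Elastic Production}

The remaining coupling between the two protons can be removed with the Bessel function identity
\be
e^{-\nu\theta}=2\nu M\int_0^\infty\!dt\,K_1(Mt)\,J_\nu(Q_1t)\,J_\nu(Q_2t)\,,
\label{eq:Bessel}
\ee
valid for $\nu>0$. For real $N$, define the single-proton functions
\be
Y_{j,a}(t)=\int\frac{dQ^2}{Q^2}\Big(\frac MQ\Big)^{N-1}J_{\nu_j}(Qt)\,X_a(Q^2)\,.
\ee
Then Eq.~(\ref{eq:main}) becomes
\be
\tilde\cL=\sum_{j=0}^2 2\nu_jM\int_0^\infty\!dt\,K_1(Mt)\,\cK_j[Y_j,Y_j']\,,
\label{eq:fact}
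\ee
where $\cK_j[Y,Y']$ is Eq.~(\ref{eq:K}) with $X$ replaced by $Y$. This is an exact factorization, free of power corrections.

For $N>1$ each $\cK_j$ is a positive semidefinite symmetric form, and $K_1>0$. Let $\tilde\cL_{AB}$ be the moment with the two remnants restricted to classes $A$ and $B$, such as ranges of mass. The Cauchy--Schwarz inequality gives $\tilde\cL_{AB}^2\leq\tilde\cL_{AA}\tilde\cL_{BB}$. In particular,
\be
\frac{\tilde\cL_{\rm all,all}}{\tilde\cL_{\rm el,el}}\geq\bigg(\frac{\tilde\cL_{\rm el,all}}{\tilde\cL_{\rm el,el}}\bigg)^{2}.
\label{eq:CS}
\ee
The left side is $r_{\rm inel}$ in moment space. The right side involves only events in which a given proton stays intact. The leading collinear approximation gives equality, and Eq.~(\ref{eq:CS}) fixes the sign of the sum of all corrections to it. Measured rates with tagged protons must be corrected for soft rescattering \cite{HKR} before this relation is applied.

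\section{Generalizations}

\subsection{Electroweak Couplings}

The gauge invariant interaction of Ref.~\cite{FGR} is $\phi B_{\mu\nu}^2/f_B+\phi(W^a_{\mu\nu})^2/f_W$. All its two-boson vertices are proportional to $v^{\mu\alpha}$, with coefficients $1/f_W$ for $W^+W^-$ and
\begin{gather}
\frac1{f_{\gamma\gamma}}=\frac{c_w^2}{f_B}+\frac{s_w^2}{f_W}\,,\qquad
\frac1{f_{ZZ}}=\frac{s_w^2}{f_B}+\frac{c_w^2}{f_W}\,,\nonumber\\
\frac1{f_{\gamma Z}}=\frac1{f_{Z\gamma}}=s_wc_w\Big(\frac1{f_W}-\frac1{f_B}\Big)\,,
\end{gather}
where $s_w$ and $c_w$ refer to the weak mixing angle. Since $v$ is transverse, only the transverse part of each hadronic tensor contributes. The one new structure is $-i\epsilon^{\mu\nu\rho\sigma}p_\rho q_\sigma F_3/(2p\cdot q)$, with the moment
\be
\cM_3=\int_0^1\!dx\,\frac{\xi^{N+1}}{x^2}\,\frac{1+(N+1)\varrho}{N+2}\,F_3\,.
\ee
The kernel becomes
\be
\cK=\sum_{j=0}^2r^j\cK_j+\frac{1+r}{(N+1)^2}\bigg[\frac{(N+2)^2}{N^2}+r\bigg]X_3X_3'\,.
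\label{eq:KA}
\ee

We normalize the currents by the coupling $eV_\mu J_V^\mu$, and define
\be
X_a^{V_1V_2}=\frac{\alpha}{2\pi}\,\frac{Q^4\,\cM_a^{V_1V_2}}{(Q^2+m_{V_1}^2)(Q^2+m_{V_2}^2)}\,.
\ee
Here $V_1$ and $V_2$ are the bosons in the amplitude and in its conjugate. We write $X^\pm$ for the two charged currents. The complete electroweak fusion rate is then given by Eqs.~(\ref{eq:Ldef}) and (\ref{eq:main}), with $\cK/f_\gamma^2$ replaced by
\be
\sum_{V_i,U_i=\gamma,Z}\frac{\cK[X^{V_1V_2},X'^{\,U_1U_2}]}{f_{V_1U_1}f_{V_2U_2}}+\sum_\pm\frac{\cK[X^\pm,X'^{\mp}]}{f_W^2}\,.
\ee
This holds for any $f_W/f_B$ and any $M/m_Z$. It includes the interference between photons and weak bosons, which Ref.~\cite{FGR} estimated to be of order 10\%.

\subsection{Other Final States}

The reduction to Nachtmann moments does not depend on the vertex. It applies to any parity conserving process $\gamma^*\gamma^*\to X$ at fixed invariant mass $M$, summed over orientations of $X$ about the photon axis. Examples are a scalar with form factors generated by fermion loops, a spin-2 resonance, lepton pairs, and the light-by-light continuum. Only the matrix $\mathsf V$ of Sec.~\ref{sec:massless} changes. Its general form is given in Eq.~(\ref{eq:general}), and the resulting kernel is again elementary.

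\section{Details on the Photon Fusion Cross Section}
\label{sec:details}

We first solve the problem for massless beams, and then show that the massive problem reduces to it.

It is enough to treat smooth structure functions with compact support in $x>0$ and $Q^2>0$. For these, all integrals below converge absolutely when ${\rm Re}\,N>1$. Both sides of Eq.~(\ref{eq:main}) are bilinear in the structure functions, with continuous kernels. Equality on test functions identifies the kernels, and so extends the result to the physical case, including the elastic peak.

Since the proton is stable, neither $q_i$ can lie in the closed backward light cone. Their sum $-P$ lies inside that cone, so both are spacelike. We write $\hat q=q/Q$.

\subsection{Massless Beams}
\label{sec:massless}

For a future directed null vector $\ell$ with $\ell\cdot q>0$, the vector $e(\ell,q)=\ell/(\ell\cdot\hat q)+\hat q$ is a timelike unit vector orthogonal to $q$. The hadronic tensor of a massless beam is
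\begin{gather}
W=\frac{F_TE_T+F_LE_L}{2x}\,,\\
E_L^{\mu\nu}=e^\mu e^\nu,\qquad E_T^{\mu\nu}=e^\mu e^\nu-g^{\mu\nu}-\hat q^\mu\hat q^\nu.\nonumber
\end{gather}
Take the beam momenta to be $\ell_1$ and $\ell_2/\tau$, with $2\ell_1\cdot\ell_2=M^2$. The Mellin transform in $\tau$ then acts on $W_2$ alone:
\be
\int_0^\infty\!d\tau\,\tau^{N-1}W_2=\frac12\Big(\frac{2\ell_2\cdot q_2}{Q_2^2}\Big)^{\!N}\sum_b\tilde F_b'\,E_b(\ell_2,q_2)\,,
\label{eq:step1}
\ee
for $\ell_2\cdot q_2>0$, and zero otherwise. Here $\tilde F_b=\int dx\,x^{N-2}F_b$.

\emph{The integral over $q_2$.} Fix $k=-q_1$, and let $C=\cosh\theta$, $S=\sinh\theta$. The condition $P^2=M^2$ means that
\be
\hat q_2=C\hat k-Sn\,,
\ee
where $n$ is a future directed unit vector orthogonal to $k$. Note that $\ell_2\cdot k=\ell_2\cdot(q_2+P)>0$. We can thus write
\be
e\equiv e(\ell_2,k)=c_\chi n+s_\chi t\,,
\ee
where $c_\chi=\cosh\chi$, $s_\chi=\sinh\chi\geq0$, and $t$ is a spacelike unit vector orthogonal to $k$ and $n$. Let $o$ be a unit vector orthogonal to $k$, $n$ and $t$. The ratio
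\be
w=\frac{\ell_2\cdot\hat q_2}{\ell_2\cdot\hat k}=C-Sc_\chi
\ee
ranges over $0<w\leq e^{-\theta}$. The measure is
\be
d^4q_2\,\delta_+(P^2-M^2)=\frac\pi2\,\frac{Q_2}{Q_1}\,dQ_2^2\,dw\,\frac{d\varphi}{2\pi}\,,
\label{eq:measure}
\ee
where $\varphi$ is the azimuth of $n$ about $e$.

The space orthogonal to $q_2$ has the basis $n'=Cn-S\hat k$, $t$, $o$. In this basis
\be
e'\equiv e(\ell_2,q_2)=c'_\chi n'+s'_\chi t\,,
\ee
with $c'_\chi=(Cc_\chi-S)/w$ and $s'_\chi=s_\chi/w$. The transverse tensors are
\be
E_T(\ell_2,k)=t_et_e+oo\,,\qquad E_T(\ell_2,q_2)=t_e't_e'+oo\,,
\ee
with $t_e=s_\chi n+c_\chi t$ and $t_e'=s'_\chi n'+c'_\chi t$.

The vertex $v/(Q_1Q_2)$ maps $n'\to n$, $t\to Ct$ and $o\to Co$. Introducing
\be
D=S^2s_\chi^2=1-2Cw+w^2,
\ee
we find that it acts as
\be
e'\to e+\frac{\sqrt D}{w}\,t_e\,,\qquad t_e'\to\sqrt D\,e+\Big(C+\frac Dw\Big)t_e\,.
\label{eq:map}
\ee
The average over $\varphi$ sends both $t_et_e$ and $oo$ to $E_T/2$, and removes the mixed terms. Hence the two vertices map $E_b(\ell_2,q_2)$ to $Q_1^2Q_2^2\sum_aE_a(\ell_2,k)\mathsf V_{ab}$. In the order $(T,L)$,
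\be
\mathsf V=\begin{pmatrix}C^2+\frac D2(1+w^{-2})&\ \frac{D}{2w^2}\\[3pt] D&1\end{pmatrix}.
\label{eq:V}
\ee

Now put $w=\sqrt r\,z$, so that $D=(1-z)(1-rz)$ and $rC^2=(1+r)^2/4$. Define
\be
\mathsf U=\int_0^1dz\,z^N\,r\mathsf V=\mathsf U_0+r\,\mathsf U_1+r^2\mathsf U_2\,.
\ee
With $\Delta=(N-1)N(N+1)$, the elementary integrals give
\begin{align}
\mathsf U_0&=\frac1{4\Delta}\begin{pmatrix}N^2+N+2&\ 2(N+1)\\0&0\end{pmatrix},\\
\mathsf U_1&=\frac1{2N(N+1)(N+2)}\begin{pmatrix}N^2+2N-2&-(N+2)\\2N&2N(N+2)\end{pmatrix},\nonumber\\
\mathsf U_2&=\frac1{4(N+1)(N+2)(N+3)}\begin{pmatrix}N^2+3N+4&\ 0\\-4(N+1)&\ 0\end{pmatrix}.\nonumber
\end{align}
Combining Eqs.~(\ref{eq:step1}) and (\ref{eq:measure}) with the factor $1/Q_2^4$, the integral over $q_2$ is
\begin{multline}
\frac\pi4\int dQ_2^2\Big(\frac{Q_1}{Q_2}\Big)^{N+1}e^{-(N-1)\theta}\\
\times\Big(\frac{2\ell_2\cdot k}{Q_1^2}\Big)^{\!N}\sum_{a,b}E_a(\ell_2,k)\,\mathsf U_{ab}\,\tilde F_b'\,.
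\label{eq:step2}
\end{multline}
Its dependence on $\ell_2$ has the same form as in Eq.~(\ref{eq:step1}). This is why different moments do not mix.

\emph{The integral over $q_1$.} Write $k=\zeta\ell_1-\zeta'\ell_2+k_\perp$. The Bjorken variable of the first beam is $x=Q_1^2/(\zeta'M^2)$, and $z=\zeta/x$ runs from 0 to 1. One finds
\begin{gather}
d^4q_1=\frac\pi2Q_1^2\,dQ_1^2\,dz\,\frac{dx}x\,,\qquad \frac{2\ell_2\cdot k}{Q_1^2}=\frac{zxM^2}{Q_1^2}\,,\nonumber\\
c\equiv e(\ell_1,q_1)\cdot e(\ell_2,k)=\frac2z-1\,.
\end{gather}
The contractions of $E_a(\ell_1,q_1)$ with $E_b(\ell_2,k)$ are $c^2+1$ for $TT$, $c^2-1$ for $TL$ and $LT$, and $c^2$ for $LL$. Integrating them with $dz\,z^N$ gives
\be
\mathsf G=\frac1\Delta\begin{pmatrix}2(N^2+N+2)&4(N+1)\\4(N+1)&N^2+3N+4\end{pmatrix}.
\ee
The integral over $q_1$ therefore replaces the factor $(2\ell_2\cdot k/Q_1^2)^NE_a$ in Eq.~(\ref{eq:step2}) by $\frac\pi4\int\frac{dQ_1^2}{Q_1^2}(M^2/Q_1^2)^N(\tilde F\mathsf G)_a$. Restoring the prefactor of $\cA$, we arrive at
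\be
\tilde\cA=\Big(\frac\alpha{2\pi}\Big)^2\!\int\frac{dQ_1^2}{Q_1^2}\frac{dQ_2^2}{Q_2^2}\,\kappa^{N-1}\,\tilde F\,(2\mathsf{GU})\,\tilde F'\,.
\label{eq:massless}
\ee
The three matrix products are
\begin{align}
2\mathsf{GU}_0&=\mathsf p\,\mathsf p^{\top},\qquad \mathsf p^\top=\frac{(N^2+N+2,\ 2N+2)}{\Delta}\,,\nonumber\\
2\mathsf{GU}_1&=\frac{2}{N(N+1)\Delta}\begin{pmatrix}B+N(N-1)^2&B\\B&B+\Delta\end{pmatrix},\nonumber\\
2\mathsf{GU}_2&=\frac{1}{(N+1)^2}\begin{pmatrix}1&0\\0&0\end{pmatrix},
\end{align}
with $B=3N^2+3N-2$. These are the forms in Eq.~(\ref{eq:K}).

\emph{Other vertices.} The pseudoscalar vertex maps $n'\to0$, $t\to So$ and $o\to-St$. This gives Eq.~(\ref{eq:V}) minus the unit matrix, so the kernel is lowered by $2r\mathsf G/(N+1)$. Rewriting $\mathsf G$ in terms of $X_0$ and $X_2$ yields Eq.~(\ref{eq:SP}).

The $F_3$ term in $W$ is $F_3/2$ times $\pm i(t_e'o-ot_e')$. By Eq.~(\ref{eq:map}) it has $\mathsf V=C(C+D/w)$, and its contraction with the first beam is $2c$. Thus
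\be
\mathsf U=\frac{1+r}{4(N+1)}\Big[\frac{N+2}N+\frac{rN}{N+2}\Big]\,,\quad \mathsf G=\frac{2(N+2)}{N(N+1)}\,,
\ee
which gives Eq.~(\ref{eq:KA}).

For a general final state, the two vertices define a linear map on symmetric tensors $Z$, from the basis $(n',t,o)$ to the basis $(n,t,o)$. Set $Z_\pm=Z_{tt}\pm Z_{oo}$. Rotations about the photon axis and parity leave six functions of $M$, $Q_1$ and $Q_2$:
\begin{gather}
Z_{nn}\to R_{00}Z_{nn}+R_{0+}Z_+\,,\qquad Z_{nt}\to R_1Z_{nt}\,,\\
Z_+\to2R_{+0}Z_{nn}+2R_{++}Z_+\,,\qquad Z_-\to R_2Z_-\,.\nonumber
\end{gather}
Let $(A_a^0,A_a^+)$ be the components $(Z_{nn},Z_+)$ of $E_a(\ell_2,k)$. They are $(s_\chi^2,c_\chi^2+1)$ for $a=T$ and $(c_\chi^2,s_\chi^2)$ for $a=L$. Both tensors have $Z_-=s_\chi^2$ and $Z_{nt}=c_\chi s_\chi$. Projecting on $E_a$ gives
\begin{multline}
n_a\mathsf V_{ab}=\sum_{i,j=0,+}R_{ij}A_a^iA_b'^{\,j}+\tfrac12R_2\,s_\chi^2s_\chi'^2\\
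-2R_1\,c_\chi s_\chi c'_\chi s'_\chi\,,
\label{eq:general}
\end{multline}
with $n_T=2$ and $n_L=1$. This is a Laurent polynomial in $w$ with powers from $-2$ to $2$, so $\mathsf U$ is elementary and Eq.~(\ref{eq:massless}) applies.

\subsection{The Proton Mass}

In the rest frame of a proton, let $\ell=\frac m2(1,\mathbf n)$ with $\mathbf n$ a unit vector. We claim that
\be
W(p,q)=\int\frac{d\Omega_{\mathbf n}}{4\pi}\,W^0(\ell,q)
\label{eq:rep}
\ee
for a massless tensor $W^0$ whose structure functions vanish for $x>1$ and have the moments
\be
\tilde F_a^0=(N+1)\,\cM_a\,.
\label{eq:F0}
\ee
This is the representation of Refs.~\cite{GP,EFP}. We verify it here because we need it for arbitrary structure functions, with no twist expansion. The $F_a^0$ need not be positive.

The Bjorken variable of $W^0$ is $\xi/z$ with $0<z\leq1$, and $d\Omega/4\pi=dz/(1+\eps)$ after the azimuthal average. The product of $e(\ell,q)$ with the unit vector along $\hat p$ is
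\be
c=\frac{1-\eps+2\eps/z}{1+\eps}\,.
\ee
The azimuthal average leaves the trace of $W^0$ unchanged. It multiplies the traceless symmetric part by $(3c^2-1)/2$, and the antisymmetric part by $c$.

These three parts are proportional to $F^0_0=2F_T^0-F_L^0$, to $F_2^0$, and to $xF_3^0$. Let $g_0(\xi)$, $g_2(\xi)$ and $g_3(\xi)$ be the integrals over $z$ of $F_0^0/x$, $F_2^0/x$ and $F_3^0$, taken at the argument $\xi/z$. Then
\be
\int d\xi\,\xi^{N-1}g_a=\frac{\tilde F_a^0}{N+1}\,,
\label{eq:gmom}
\ee
and the integrands are recovered as $g_a-\xi\,dg_a/d\xi$. Equation~(\ref{eq:rep}) is equivalent to
\begin{gather}
2F_T-F_L=\frac{x\,g_0}{1+\eps}\,,\qquad F_2=x^2\partial_x^2\frac{h_2}{1-\eps^2}\,,\nonumber\\
F_3=-x\,\partial_x\frac{h_3}{1+\eps}\,,
\label{eq:GP}
\end{gather}
where $\xi\,\partial_\xi^2h_2=g_2$ and $-\xi\,\partial_\xi h_3=g_3$, with $h_2$ and $h_3$ vanishing at large $\xi$.

By linearity it suffices to check this on powers $g_a=\xi^{-N}$. We use $x=\xi/(1-\eps)$ and $\partial_x=\frac{(1-\eps)^2}{1+\eps}\partial_\xi$. The first relation is immediate. For the other two, the angular average and Eq.~(\ref{eq:GP}) both give
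\begin{align}
\frac{\varrho^2F_2}x&=\frac{\xi^{-N}}{(1+\eps)^3}\Big[1+2\eps\,\frac{N+3}N+\lambda_N\eps^2\Big]\,,\nonumber\\
\varrho F_3&=\frac{\xi^{-N}}{(1+\eps)^2}\Big[1+\eps\,\frac{N+2}N\Big]\,.
\end{align}

Given any $F_a$, Eq.~(\ref{eq:GP}) is solved by integrating downward from $x=1$. This proves that $W^0$ exists and has the stated support. Finally, insert Eq.~(\ref{eq:GP}) into the Nachtmann moments and integrate by parts, using
\begin{align}
\partial_x^2\,\frac{\xi^N(1+\eps)^2\beta_N}{1-\eps}&=N(N-1)\,\xi^{N-2}(1-\eps)^3\,,\nonumber\\
\partial_\xi\Big[\xi^N\Big(1+\frac{N\eps}{N+2}\Big)\Big]&=N\xi^{N-1}(1+\eps)\,.
\end{align}
The boundary terms vanish for ${\rm Re}\,N>1$. The result is $\cM_a=\int d\xi\,\xi^{N-1}g_a$, and Eq.~(\ref{eq:F0}) follows from Eq.~(\ref{eq:gmom}).

We now apply Eq.~(\ref{eq:rep}) to both protons. Then $\cA$ is the average over two directions of the massless quantity $\cA^0(\hat s)$, where $\hat s=2\ell_1\cdot\ell_2$. At fixed $\ell_1$, the variable $\hat s$ is uniform on $[0,s']$ with $s'=2\ell_1\cdot p_2$. In turn $s'$ is uniform on $[m^4/\bar s,\bar s]$. Since $\cA^0$ vanishes below $M^2>m^4/\bar s$, the lower limit of $s'$ can be set to zero. Hence
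\be
\cL=\Big(1-\frac{m^4}{\bar s^2}\Big)\cA=\int_0^1\!dz\int_0^1\!dz'\,\cA^0(zz'\bar s)\,,
\ee
and $\tilde\cL=\tilde\cA^0/(N+1)^2$. By Eq.~(\ref{eq:F0}), the two factors of $N+1$ turn the moments in Eq.~(\ref{eq:massless}) into Nachtmann moments. This completes the derivation of Eq.~(\ref{eq:main}).

\subsection{Integrals over the Virtualities}
\label{sec:int}

The variables $u_i=\kappa Q_i^2/M^2$ map the quadrant $Q_1,Q_2>0$ one to one onto the unit square. They satisfy
\begin{gather}
\kappa=(1-u_1)(1-u_2)\,,\qquad r=u_1u_2\,,\nonumber\\
\frac{dQ_1^2}{Q_1^2}\frac{dQ_2^2}{Q_2^2}=\frac{1-r}{r\kappa}\,du_1du_2\,.
\end{gather}
With $b=N-1-\gamma$, the transform $H_j$ is thus a difference of products of Euler Beta functions,
\begin{align}
H_j={}&{\rm B}(j+\gamma_1,b)\,{\rm B}(j+\gamma_2,b)\nonumber\\
&-{\rm B}(j+1+\gamma_1,b)\,{\rm B}(j+1+\gamma_2,b)\,.
\end{align}
It converges for ${\rm Re}\,\gamma_i>-j$ and ${\rm Re}\,b>0$, and simplifies to Eq.~(\ref{eq:H}).

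In the same variables, $\partial_L\ln\kappa=-u_1(1-u_2)/(1-r)$ and $\partial_L\partial_{L'}\ln\kappa=2r\kappa/(1-r)^3$. Therefore
\be
\omega=(N-1)\,r\kappa^N\,\frac{(N-1)(1-r)+2}{(1-r)^3}>0\,.
\ee
The integral of $\omega$ above a point $(L,L')$ is $\kappa^{N-1}$ at that point. This gives Eq.~(\ref{eq:avg}), the normalization of $\omega$, and its generating function $h_0$.

Equation~(\ref{eq:Bessel}) is a classical integral \cite{Watson}. To obtain it, insert $MK_1(Mt)=\frac t4\int_0^\infty dy\,y^{-2}e^{-yM^2-t^2/4y}$ and use Weber's formula for the integral over $t$. The right side becomes $\nu\int_0^\infty\frac{dy}y\,e^{-y\cosh\theta}I_\nu(y)$, which equals $e^{-\nu\theta}$.

\subsection{Checks}

The derivation treats the two beams differently, yet all three matrices $\mathsf{GU}_j$ come out symmetric.

The flux in $\cK_0$ can be rewritten as
\be
\cF=\frac\alpha{2\pi}\int\! dx\,\frac{\xi^{N+1}}{x^3}\bigg[\frac{F_T}{N+1}+\frac{(1+\varrho)(1+N\varrho)}{\Delta}F_2\bigg]\,.
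\ee
This is the $N$th moment, at fixed $Q^2$, of the integrand of the photon distribution in Ref.~\cite{LUX1}, including its proton mass terms.

The terms in which both photons are virtual can be tested against gluon fusion. For two quarks of different flavour, $qq'\to qq'\phi$ has the same diagram as our process, with $(\alpha/2\pi)^2$ replaced by $\frac49(\alpha_s/\pi)^2$. For constant $X_T=X_2=X$ and $X_L=0$, Eqs.~(\ref{eq:H}) and (\ref{eq:SP}) give
\be
\tilde\cL_S-\tilde\cL_P=\frac{4(N^2+N+2)}{(N-1)^2N^3(N+1)}\,X^2.
\ee
In the gluon case this corresponds to the difference of NNLO coefficient functions
\be
\tfrac{16}9\Big[x\ln^2x-(2+3x)\ln x-\tfrac12(11-12x+x^2)\Big]\,,
\ee
whose moments are taken with $x^{N-2}$. It agrees with Eq.~(4.7) of Ref.~\cite{HK}.

The full coefficient can be tested at $N=2$. There $\Phi_1=\frac43X$, and the conversion term of Ref.~\cite{LUX1} gives $\Phi=\langle x\rangle_\gamma^{\overline{\rm MS}}-\frac79X$. By Eq.~(\ref{eq:sumrule}), the coefficient of $X^2$ is $(16\pi^2-11)/27$ for a scalar, and hence $(16\pi^2-47)/27$ for a pseudoscalar. The integral over $x$ of the pseudoscalar $qq'$ coefficient function must then be
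\be
\frac{4(16\pi^2-47)}{243}\approx1.8257\,.
\ee
Integrating the polylogarithmic expression in the appendix of Ref.~\cite{HK} term by term gives the same value.

\section{Conclusions}

We have solved the two-photon phase space integral for the total production rate of a resonance in proton collisions. In moment space the protons enter only through their Nachtmann moments, with a kernel that is $\kappa^{N-1}$ times a quadratic polynomial in $r$. The rate estimated in Ref.~\cite{FGR} with two adjustable factors is thereby given by an exact closed formula, which also covers the full electroweak couplings of that work.

The formula yields the factorizable corrections to the collinear approximation at every order in $\alpha_s$, an exact factorization into single-proton functions, and the inequalities (\ref{eq:order}) and (\ref{eq:CS}).

We have not evaluated it on structure function data. For equal inputs it must reproduce the numerical integration of Eq.~(\ref{eq:SF}), and it inherits the uncertainty of those inputs. Exchanges between the two protons, which matter most for tagged rates, remain outside this treatment.

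\end{document}
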